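\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Hom}{\operatorname{Hom}}

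\title{Homological mirror symmetry for the syntomification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We prove homological mirror symmetry for prismatic $F$-gauges over a perfectoid ring, and for cyclotomic spectra over a perfect field.

\subsection{The syntomification}
\label{intro:syn}
Drinfeld and Bhatt--Lurie attach to a $p$-complete ring $R$ a stack $R^{\Syn}$ \cite{Dr,Bh}. Its perfect complexes, the perfect $F$-gauges, are the coefficients for integral $p$-adic cohomology. The cohomology of a smooth proper formal scheme over $R$ is such an object \cite{Bh,MM}, and it determines the prismatic, de Rham, Hodge and syntomic cohomologies. Over a perfect field the notion goes back to Ekedahl and Fontaine--Jannsen \cite{Ek,FJ}. Over the integers of $\mathbf{C}_p$ it is an integral refinement of the structures that live on the Fargues--Fontaine curve of $\bQ_p$.

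When $R$ is perfectoid the stack is explicit. Let $(A,I)$ be the perfect prism with $A/I=R$, so that $A$ is Fontaine's ring $A_{\inf}$. Let $\varphi$ be its Frobenius, and let $\xi$ be a generator of $\varphi^{-1}(I)$, normalized as in \S\ref{four:perfectoid}. Then $R^{\Syn}$ is obtained from
\begin{equation}
\label{eq:RN}
\operatorname{Spf}\big(A[u,t]/(ut-\xi)\big)\big/\mathbf{G}_m
\end{equation}
by gluing the open set $u\neq0$ to the open set $t\neq 0$ along $\varphi$. For a perfect field $k$ of characteristic $p$ one has $A=W(k)$ and $\xi=p$.

\subsection{Cyclotomic spectra}
\label{intro:cyc}
For a smooth proper dg category over $k$, the role of the $F$-gauge is played by topological Hochschild homology. This is a dualizable $\THH(k)$-module in cyclotomic spectra \cite{NS,AMN}. Write $\Cyc(k)$ for the category of all such dualizable modules. Morphisms out of its unit object compute topological cyclic homology $\TC$.

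\subsection{$F$-fields}
\label{intro:ffield}
Lekili and Treumann \cite{LT} coupled Lagrangian Floer theory on the $2$-torus to a locally constant sheaf of rings whose monodromy is a Frobenius map, an ``$F$-field.'' From its triangle products they recovered the positive-degree part of the homogeneous coordinate ring of the Fargues--Fontaine curve in equal characteristic. Their paper does not construct an equivalence of categories, and it leaves mixed characteristic untouched.

We apply their device to the marked cylinder
\[
Y=(\bR/\bZ)\times\bR,\qquad D=\{0\}\times(\tfrac12+\bZ).
\]
The sheaf of rings $\underline{A}$ has fiber $A$ and monodromy $\varphi$. We work relative to $D$, and the Novikov parameter is the element $\xi$ of the stalk at each point of $D$. A brane is a closed immersed curve with a grading, a local system of $\underline A$-modules, and a bounding cochain, subject to an unobstructedness condition \S\ref{two:branes}.

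\subsection{Loudness}
\label{intro:loud}
In mixed characteristic $\xi$ is not fixed by $\varphi$. A long polygon can have weight $\xi\,\varphi^{-1}(\xi)\cdots\varphi^{-n}(\xi)$, and this need not tend to zero. So annuli cause the same trouble as they do at $t=1$ in \cite{LT}. The remedy proposed there, as a heuristic, is to push one curve by a sine wave of very large amplitude.

In our setting the remedy can be justified. We call a pair of branes \emph{loud} if, roughly, every lift of one to $\bR^2$ meets every lift of the other \S\ref{two:loud}. Any pair can be isotoped to a loud one, and all polygon sums among loud pairs are finite. They define an idempotent-complete stable category $\Fuk(Y,D;\underline A)$ \S\ref{two:fuk}. Over a perfect field there is also the usual relative theory, with $p$-adically convergent sums and no bounding cochains. We call that the \emph{quiet} theory.

\subsection{Theorem}
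\label{intro:thmA}
For every perfectoid ring $R$ there is an equivalence
\[
\Phi:\Fuk(Y,D;\underline A)\xrightarrow{\ \sim\ }\Perf(R^{\Syn}).
\]
It carries the horizontal circle $L_{(n)}$ at height $n\in\bZ$ to the Breuil--Kisin twist $\cO\{-n\}$. For every loud pair of branes it induces a quasi-isomorphism
\[
\CF(L,L')\simeq \mathrm{RHom}(\Phi L,\Phi L').
\]
When $R$ is a perfect field, the same is true in the quiet theory.

\subsection{The torus}
\label{intro:torus}
Let $T=\bR^2/\bZ^2$, with one marked point $D$ and the $F$-field $\underline{W(k)}$ pulled back from the horizontal circle. This is the relative setting of \cite{LP,LT}, with the Novikov parameter specialized to $p$. We make one further change: curves are graded with respect to the rotating line field
\[
\eta=\bR\cdot(\cos2\pi y,\ \sin 2\pi y).
\]
Horizontal circles then have Maslov index $0$, and vertical circles have Maslov index $\pm2$.

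\subsection{Theorem}
\label{intro:thmB}
For every perfect field $k$ of characteristic $p$ there is an equivalence
\[
\Fuk_\eta(T,D;\underline{W(k)})\simeq\Cyc(k)
\]
that carries the horizontal circle to $\THH(k)$. Under it, $\TC$ is Floer cohomology with the horizontal circle.

\subsection{Two consequences}
\label{intro:consequences}
The covering $Y\to T$ relates the two theorems. On the other side of the mirror it becomes an algebraic model for cyclotomic spectra: $\Cyc(k)$ is the idempotent-complete stable hull of the orbit category
\begin{equation}
\label{eq:orbit}
\Perf(k^{\Syn})\big/\big(M\mapsto M\{1\}[2]\big).
\end{equation}
This holds integrally and for every $p$ (\S\ref{four:shear}, \S\ref{four:formal}). Second, diffeomorphisms of $(Y,D)$ give autoequivalences of $\Perf(R^{\Syn})$. There is one for every braid on finitely many points of $D$ \S\ref{four:braids}.

We make no claim about tensor products, or about non-perfectoid bases such as $\bZ_p$. Nor do we claim that \eqref{eq:orbit} matches the $F$-gauge of a variety with its $\THH$.

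\subsection{Knot Floer homology, and other precedents}
\label{intro:knots}
The knot Floer complex is a complex over a polynomial ring in two variables, together with a ``flip map'' between its two localizations. The starting point of this paper is that \eqref{eq:RN} has the same shape. Frobenius is the flip map, and the syntomic complex is the mapping cone of \cite{OS} for zero surgery.

Hanselman \cite{Ha}, extending \cite{HRW}, represents complexes with flip maps over a field by immersed curves with bounding chains on this same marked cylinder, and he computes the Floer homology of such curves algebraically. Our definition of $\Phi$ on objects is his, twisted by the $F$-field. The stretched position of \S\ref{three:main} is a relative of the positions used in those pairing theorems. We need in addition an $A_\infty$-functor, and an argument that works with semilinear coefficients and without any convergence or grading in the Novikov parameter.

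Evans and Lekili \cite{EL} compute the wrapped category of a cylinder relative to finitely many points, with constant coefficients. The relation $ut=\xi$ and the action of braids both appear there. A precedent for \eqref{eq:orbit} is Kaledin's comparison of his cyclotomic complexes with periodic filtered Dieudonn\'e modules \cite{Ka}. The passage from $\THH$ to Nygaard-filtered objects is due to \cite{BMS}.

\section{Floer theory on the marked cylinder}
\label{two}

Until \S\ref{four}, $A$ is any commutative ring without $\bZ$-torsion, $\varphi$ is any automorphism of it, and $\xi$ is any element. In the quiet theory $A=W(k)$ and $\xi=p$.

\subsection{Coefficients}
\label{two:coeff}
We draw everything in the universal cover $\bR^2$, with deck transformation $\tau(x,y)=(x+1,y)$. There $\underline A$ is the constant sheaf $A$, and $\tau$ acts on it by $\varphi$. We call the points $(m,j+\frac12)$, for $m,j\in\bZ$, \emph{punctures}. The puncture $(m,j+\frac12)$ has weight $\varphi^m(\xi)$. We write $\widetilde L$ for the pullback to $\bR^2$ of a curve $L$ in $Y$.

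\subsection{Branes}
\label{two:branes}
A \emph{graded curve} is a closed $1$-manifold $L$, immersed in $Y-D$ with at worst transverse double points, together with a continuous function $\theta:L\to\bR$ such that $e^{i\pi\theta}$ is tangent to $L$. This vector orients $L$. A crossing of two ordered branches has degree $\lceil\theta_2-\theta_1\rceil$. The degrees of its two orderings add up to $1$.

Some of the ordered double points of degree $1$ may be \emph{marked}. A \emph{route} is a path in $\widetilde L$ that is immersed, except that at a marked point it may turn left from the first branch onto the second. Along a route the direction of travel, measured in units of $\pi$ and including these turns, differs from $\theta$ by a constant integer. We always require:
\begin{enumerate}
\item[(T1)] Every route is embedded in $\bR^2$.
\item[(T2)] For each $r$, the routes whose endpoints have $x$-coordinates within $r$ of each other have bounded length.
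\end{enumerate}
Both conditions hold if nothing is marked and $\widetilde L$ is a union of properly embedded lines. They also hold, with any marking, for a \emph{multisection}, meaning a curve with $|\theta|<\frac12$. Indeed $x$ is monotone along the routes of a multisection.

A \emph{brane} is such a curve with two more data. The first is a local system $\cE$ of finitely generated projective $A$-modules on $\widetilde L$, with a $\varphi$-semilinear lift of $\tau$. The second is a $\tau$-invariant choice $b$, at each marked point, of a map from $\cE$ on the first branch to $\cE$ on the second. The Maurer--Cartan equation for $b$ is vacuous by (T1). In the quiet theory nothing is marked.

We also use \emph{test lines}: properly embedded graded lines $V\subset\bR^2$ on which $x$ is bounded, carrying the trivial local system $A$. They are not $\tau$-invariant, and they will only appear at the beginning of a sequence of curves.

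\subsection{Polygon maps}
\label{two:polygons}
Sequences of curves are always taken in general position, so that all crossings are transverse and there are no triple points. Put
\[
\CF(L,L')=\Big(\prod_{z\in\widetilde L\cap\widetilde L'}\Hom_A(\cE_z,\cE'_z)\Big)^{\tau},
\qquad
\CF(V,L)=\bigoplus_{z\in V\cap\widetilde L}\cE_z .
\]
A \emph{polygon} for $(L_0,\ldots,L_d)$ is an orientation-preserving immersion of a disk in $\bR^2$ with convex corners. Its counterclockwise boundary consists of routes $\gamma_0,\ldots,\gamma_d$, its \emph{sides}, with $\gamma_i$ running in $\widetilde L_i$ from the vertex $z_i$ to the vertex $z_{i+1}$, and $z_{d+1}=z_0$. The $z_0$-component of $\mu_d(a_d,\ldots,a_1)$ is
\begin{equation}
\label{eq:mu}
\sum_{\Delta}\pm\, w(\Delta)\;\nabla\gamma_d\circ a_d(z_d)\circ\cdots\circ\nabla\gamma_1\circ a_1(z_1)\circ\nabla\gamma_0 .
\end{equation}
Here $\nabla\gamma$ is parallel transport with $b$ inserted at the turns. The factor $w(\Delta)$ is the product, with multiplicity, of the weights of the punctures covered by $\Delta$. If nothing is marked and $\varphi(\xi)=\xi$, this is the formula of \cite[\S3.3]{LT} in its relative form.

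The sign is Seidel's \cite[\S7]{Se2}, for trivial spin structures, with each marked turn counted as an input of degree $1$. An input corner $z$ contributes $(-1)^{|z|}$ if the boundary leaves it against the orientation. The output contributes $(-1)^{|z_0|}$ if $\gamma_d$ runs against the orientation.

\subsection{Loud pairs}
\label{two:loud}
A route \emph{crosses} a slab $\{x_1\le x\le x_2\}$ if it stays in the slab and joins its two edges. The pair $(L,L')$ is \emph{loud} if there is an $N$ such that a route of $L$ and a route of $L'$ meet whenever they cross the same slab of width $N$. For example:
\begin{equation}
\label{eq:overunder}
\parbox{0.8\textwidth}{if $L$ lies entirely above $L'$ on one vertical line, and entirely below $L'$ on another, then $(L,L')$ is loud.}
\end{equation}
In the quiet theory we ask for less: each line of $\widetilde L$ and each line of $\widetilde L'$ should either meet, or pass on opposite sides of some puncture. This is the usual requirement that no annulus between $L$ and $L'$ miss $D$. We say \emph{admissible} for whichever of the two conditions is in force.

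\begin{lemma*}
Fix a sequence of test lines and pairwise admissible branes. In the loud theory only finitely many polygons have a given vertex. In the quiet theory only finitely many have a given vertex and cover at most $n$ punctures.
\end{lemma*}

\begin{proof}
It suffices to bound the width. Then (T2) leaves finitely many boundaries, and each of them bounds finitely many immersed disks.

Let $a,a'$ be points of $\partial\Delta$ where $x$ is least and greatest. The preimage of a generic vertical line between them is a union of chords. Let $\chi_x$ be the first of these chords that separates $a$ from $a'$. As $x$ increases, the ends of $\chi_x$ move monotonically along the two halves of $\partial\Delta$. So if $\Delta$ is very wide, there is a long interval $[x_1,x_2]$ such that the two boundary arcs $\rho,\rho'$ between $\chi_{x_1}$ and $\chi_{x_2}$ contain no vertex. These arcs are routes in branes. Name them so that $\rho$ runs to the left.

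They do not belong to the same side of $\Delta$. Such a side would join the two ends of $\chi_x$, for $x$ near the middle of the interval, by way of $a$ or $a'$, contrary to (T2).

By (T2) again, $\rho$ and $\rho'$ cross the slab over $[x_1,x_2]$ once pieces of bounded length are removed from their ends. By (T1) each then divides the slab in two. Hence, away from the edges of the slab, the part of $\Delta$ between the two chords has multiplicity
\[
\mathbf 1_{\text{below }\rho}-\mathbf 1_{\text{below }\rho'} .
\]
This is nonnegative, so $\rho$ and $\rho'$ do not meet there, and everything between them is covered. In the loud theory this is a contradiction. In the quiet theory, periodicity of the two lines forces $\Delta$ to cover many punctures.
\end{proof}

\subsection{$A_\infty$-relations}
\label{two:ainfty}
The sums \eqref{eq:mu} are therefore finite, or finite modulo each $p^n$. They obey the $A_\infty$-relations by the standard argument on surfaces (\cite[\S13]{Se1}, \cite{Ab}, and \cite{Ha} for marked turns). A term of the relation is a pair of polygons, which glue to a disk with one reflex corner. That disk can be cut in exactly two ways, and the two terms cancel.

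Double points could interfere in two ways, and neither occurs. A cut along $L_i$ cannot end on the side $\gamma_i$, since it would cut off a closed route. The two polygons cannot both turn at the far end of their common edge, since at most one ordering of a double point has degree $1$. Finally the weights and the transport maps depend only on the glued disk.

\subsection{Continuation}
\label{two:cont}
Fix a brane $L$ and a thin immersed ribbon around it that misses $D$. A \emph{copy} of $L$ is a $C^1$-small graph in the ribbon. It inherits the brane structure. Two copies are \emph{linked} if the two graphs cross transversely, at least once over each component and never near a double point of $L$. These crossings alternate between degrees $0$ and $1$. For linked copies $L_1,L_2$, let
\[
c_{12}\in\CF^0(L_1,L_2)
\]
be the sum of the identity maps at those of degree $0$. The pair $(L_1,L_2)$ need not be admissible.

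\begin{lemma*}
The element $c_{12}$ is closed. Adjoin to $L_1,L_2$ any test lines, and any pairwise admissible branes that are admissible with all copies of $L$. Then the polygon sums with $c_{12}$ as an input converge and obey the $A_\infty$-relations. For each adjoined $K$, composition with $c_{12}$ is a quasi-isomorphism $\CF(K,L_1)\to\CF(K,L_2)$, and if $K$ is a brane also $\CF(L_2,K)\to\CF(L_1,K)$.
\end{lemma*}

\begin{proof}
Say that a curve is \emph{clean} if it meets the ribbon only in arcs that run straight across it, away from the double points. Consider a polygon with sides on pairwise linked copies and clean curves, and with an input at a point of $c_{12}$. That corner is sharp, so the polygon begins as a sliver between two copies. The sliver may change copies at a nearly straight corner. The first corner of any other kind closes it: either that corner is also sharp, or the boundary turns left across the sliver and meets the opposite edge. So the polygon stays in the ribbon. Its length is bounded, because linked copies cross periodically. We read off three formulas.
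\begin{enumerate}
\item $\mu_1(c_{12})=0$. Each degree $1$ crossing of the graphs ends two slivers, of opposite signs. At a marked point, the crossing of the first branch of $L_1$ with the second branch of $L_2$ also ends two slivers. One turns on $L_1$ and contributes $-b$, and the other turns on $L_2$ and contributes $b$.
\item $\mu_2(c_{23},c_{12})=c_{13}$. From each point of $c_{13}$, one sliver extends in both directions to the nearest crossings with $L_2$.
\item If $K$ is clean, composition with $c_{12}$ is, up to signs, the evident bijection of generators.
\end{enumerate}

Next we check convergence. In the relations we use, the inputs that join consecutive copies are points of some $c_{ij}$, or the outputs listed in (1). The proof in \S\ref{two:loud} has one new case, in which $\rho$ and $\rho'$ lie on different copies. Take $\chi_x$ on a clean vertical line. It cuts off a wide polygon whose other sides are all on copies. If a corner between those sides is sharp, this contradicts the first paragraph. If none is sharp, the sides follow a single route of $L$, which contradicts (T2).

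Now let $K$ be arbitrary. Choose $L_i'$ linked with $L_i$, and so close to it that $K$ is clean for a thinner ribbon containing both. Consider
\[
\HF(K,L_1)\to\HF(K,L_2)\to\HF(K,L_1')\to\HF(K,L_2').
\]
Both twofold composites are isomorphisms by (2) and (3), so all three maps are isomorphisms. The other variance is the same.
\end{proof}

An isotopy of $Y$ that fixes $D$ moves a brane through a finite chain of copies. After inserting a generic copy linked with both members of each consecutive pair, we may apply the lemma at every step. The isotopies we use most are the vertical pushes
\[
\psi_g(x,y)=(x,y+g(x)),\qquad g:\bR/\bZ\to\bR,\quad g(0)=0 .
\]

\subsection{The Fukaya category}
\label{two:fuk}
We supply identity maps by localization, following Abouzaid--Seidel as in \cite[\S3]{GPS}. There are countably many classes of marked graded curves under isotopies of $Y$ fixing $D$. Choose a pairwise admissible sequence $\Gamma_1,\Gamma_2,\ldots$ in which every class occurs infinitely often. One exists by \eqref{eq:overunder}: push each new curve over and under the earlier ones.

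Let $\cD$ be the $A_\infty$-category whose objects are the branes on the $\Gamma_n$. If $L$ lies on a later curve than $L'$ put $\cD(L,L')=\CF(L,L')$. Put $\cD(L,L)=\bZ$, and let all other morphism complexes be zero. Call a degree zero cocycle $L\to L'$ a \emph{quasi-isomorphism} if it induces $\HF(K,L)\cong\HF(K,L')$ for all sufficiently late $K$. Then $\Fuk(Y,D;\underline A)$ is obtained from $\cD$ by inverting the quasi-isomorphisms and adding cones and summands. It follows from \S\ref{three:equivalence} that it does not depend on the sequence, up to equivalence.

\section{The gauge of a brane}
\label{three}

In this section we construct $\Phi$, compute it on morphisms, and show that its image generates.

\subsection{Gauges}
\label{three:gauges}
Let $S=A[u,t]/(ut-\xi)$, graded by giving $u$ weight $1$ and $t$ weight $-1$. Each weight space $S_j$ is free of rank one over $A$, spanned by a power of $u$ or of $t$. For a graded module $M$ put
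\[
M_\infty=M/(u-1)=M[u^{-1}]_0,\qquad M_{-\infty}=M/(t-1)=M[t^{-1}]_0 .
\]
A \emph{gauge} is a bounded complex $M$ of finitely generated graded projective $S$-modules, together with a quasi-isomorphism $F:\varphi^*M_\infty\to M_{-\infty}$. Gauges form a dg category $\cG$, in which $\cG(M,M')$ is the fiber of
\begin{equation}
\label{eq:homG}
\Hom_S(M,M')_0\longrightarrow\Hom_A(\varphi^*M_\infty,M'_{-\infty}),\qquad f\mapsto F'\circ\varphi^*f_\infty-f_{-\infty}\circ F .
\end{equation}
This is the homotopy equalizer of two functors from graded perfect $S$-modules to $\Perf(A)$, so it is stable and idempotent-complete. We write $\cO$ for $S$ with $F=1$, and $M\{n\}$ for the gauge with $M\{n\}_j=M_{j+n}$ and the same $F$.

\subsection{Vertical lines}
\label{three:vertical}
Let $V_m$ be the line $x=m$, graded by $\theta=\frac12$. It passes through punctures. When a side of a polygon runs along $V_0$ over a puncture, we give that puncture weight $u$ if the polygon is to the left of $V_0$, and $t$ if it is to the right. This amounts to splitting the puncture in two, so \S\ref{two} still applies. A point $q\in V_m\cap\widetilde L$ has a weight $j(q)$, the integer nearest to its height. We get a complex
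\[
M(L)=\CF(V_0,L)=\bigoplus_{q\in V_0\cap \widetilde L}\cE_q\otimes_AS ,
\]
with $\cE_q$ in weight $j(q)$ and degree $|q|$. If the $V_0$-side of a polygon runs from $q'$ to $q$, then $w(\Delta)\in S_{j(q)-j(q')}$. So all polygon maps preserve weight.

Let $V^+$ be $V_0$ moved slightly to the right, and let $V^-$ be $V_1$ moved slightly to the left. Then
\[
\CF(V^+,L)=M(L)_{-\infty},\qquad \CF(V^-,L)=\varphi^*M(L)_\infty ,
\]
the second by way of $\tau$. There are no punctures between $V^+$ and $V^-$. Far below the branes under consideration, bend the two lines toward each other so that they cross once, at a point $e\in\CF^0(V^+,V^-)$. The polygon sums do not depend on how far below. Put
\[
F=\mu_2(-,e):\varphi^*M(L)_\infty\to M(L)_{-\infty}.
\]

\begin{lemma*}
$F$ is a quasi-isomorphism.
\end{lemma*}

\begin{proof}
Round off the corner at $e$ to get a U-shaped test line $U$. A bigon between $U$ and $L$ whose side passes the bottom of $U$ lies above it there, so it is one of the polygons counted by $F$. Hence $\CF(U,L)$ is the cone of $F$, up to a shift and signs that depend only on the degree. A push $\psi_g$ with $g\ll0$ on the $x$-range of $U$ makes $L$ disjoint from $U$. By \S\ref{two:cont} the cone is acyclic.
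\end{proof}

Set $\Phi L=(M(L),F)$. The curves $V_0$, $V^+$, $V^-$ define Yoneda modules, and $e$ defines a homomorphism between the last two \cite[\S1]{Se1}. That is the same as saying that, with the standard signs,
\begin{equation}
\label{eq:Phi}
\Phi_d(a_d,\ldots,a_1)=\big(\mu_{d+1}(a_d,\ldots,a_1,-),\ \mu_{d+2}(a_d,\ldots,a_1,-,e)\big)
\end{equation}
obeys the equations of an $A_\infty$-functor to $\cG$ on every admissible sequence. By \S\ref{two:cont} each $\Phi_1(c_{12})$ is an isomorphism in $H^0\cG$, so isotopic branes have isomorphic gauges. Translating $L$ by $(0,1)$ replaces $\Phi L$ by $(\Phi L)\{-1\}$, compatibly with \eqref{eq:Phi}.

\subsection{Example --- multisections}
\label{three:multi}
If $L$ is a multisection then $M(L)$ is concentrated in degree zero. Each route from $V^-$ to $V^+$ bounds exactly one polygon, the region under it. So $F$ is the signed sum of the transport maps along these routes. In particular $\Phi L_{(n)}=\cO\{-n\}$.

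Suppose $L$ is a union of $r$ sections with $\cE=A$, and that its marked points have distinct $x$-coordinates. Then $F$ is an ordered product of elementary matrices, one for each marked point, with off-diagonal entry $\pm b$. Two sections that cross do so in both senses, so either position of that entry is available. We can therefore realize any weights on the $r$ generators, together with any product of elementary matrices.

\subsection{Computing the polygon maps}
\label{three:main}
\begin{theorem*}
For every admissible pair, $\Phi_1:\CF(L,L')\to\cG(\Phi L,\Phi L')$ is a quasi-isomorphism.
\end{theorem*}

\begin{proof}
By \S\ref{two:cont}, with $\Phi_2(-,c_{12})$ as the homotopy, the assertion is unaffected by an isotopy of $L$ during which the pair and its small perturbations stay admissible. We first move $L$ to a stretched position, and then filter both complexes.

\medskip
\emph{Stretching.} Choose $\varepsilon>0$ so small that near the interval $[-\varepsilon,0]$ each of $L$ and $L'$ is a disjoint union of graphs. Let $f:\bR/\bZ\to\bR$ have simple zeros at $-\varepsilon$ and $0$, be negative between them, and be positive elsewhere.

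Pick two short intervals over which $L$ and $L'$ do not meet, one where $f>0$ and one where $f<0$. Push $L$ far up over the first and far down over the second. The original crossings persist, so the pair stays admissible. At the end \eqref{eq:overunder} holds. For $s\gg0$ it continues to hold while we interpolate linearly to the push $\psi_{sf}$. So we may replace $L$ by $\psi_{sf}L$.

Fix a band $|y|\le H$ whose interior contains $L'$ and the original $L$. For $s\gg0$ the part of the new $\widetilde L$ in the band consists of two arcs for each $q\in V_m\cap\widetilde L$. One is a steeply rising arc $\alpha_q$ through $q$. The other is a steeply falling arc $\beta_q$ near $x=m-\varepsilon$. Below the band they are joined by a graph, the \emph{tip} of $q$. Everything else, including every double point, is above the band.
\begin{center}
\begin{tikzpicture}[scale=1]
\fill[gray!20] (0,-.4)--(0,-2.2)--(2.5,-2.8)--(5,-2.2)--(5,.3)--(4.8,-1)
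 .. controls (4.63,-2.1) and (3.87,-2.1) .. (3.7,-1)--(3.61,-.4)--cycle;
\draw[dashed] (-1,1)--(6.2,1); \draw[dashed] (-1,-1)--(6.2,-1);
\draw (0,1.9)--(0,-2.2)--(2.5,-2.8)--(5,-2.2)--(5,1.9);
\draw[blue,thick] (3.28,1.8)--(3.7,-1) .. controls (3.87,-2.1) and (4.63,-2.1) .. (4.8,-1)--(5.23,1.8);
\draw[red,thick] (-1,-.4)--(6.2,-.4);
\node[above] at (0,1.9) {$V_0$}; \node[above] at (4.9,1.9) {$V_1$};
\node[right] at (6.2,-.4) {$L'$}; \node[below] at (2.5,-2.8) {$e$};
\node[left] at (3.5,.5) {$\beta_q$}; \node[right] at (5.08,.75) {$\alpha_q$};
\node[right] at (5,.2) {$q$}; \node[above left] at (0,-.4) {$q'$};
\node[above right] at (3.58,-.4) {$z$};
\end{tikzpicture}
\end{center}

\emph{Levels.} The \emph{level} $\nu=\lfloor\theta\rfloor$ is constant on each arc, and
\[
\nu(\alpha_q)=|q|,\qquad\nu(\beta_q)=|q|-1 .
\]
Consider an immersed disk with convex corners, whose boundary is a route $\gamma$ of $L$ followed by a path in the band. We claim that
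\begin{equation}
\label{eq:level}
\nu(\text{end of }\gamma)\ \ge\ \nu(\text{start of }\gamma),\quad\text{with equality only if $\gamma$ stays on one arc.}
\end{equation}
Cut the disk along the two horizontal lines just outside the band. Each chord that borders the piece containing the second path cuts off a disk, bounded by that chord and a part of $\gamma$. The boundary of this disk turns by $2\pi$, and each of its two corners on the chord turns by less than $\pi$. So $\nu$ rises by exactly $1$ along that part of $\gamma$. Between such parts $\gamma$ stays on one arc. This proves \eqref{eq:level}.

Give a point $z\in L\cap L'$ the level of its arc. In the first term of \eqref{eq:homG} give level $|q|$ to the maps out of $\cE_q$, and in the second term give them level $|q|-1$. The differential of $\cG(\Phi L,\Phi L')$ does not raise the level, and its level-preserving part is composition with the differential of $M'=M(L')$. The differential of $\CF(L,L')$ does not raise the level either, by \eqref{eq:level}. Its associated graded complex is
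\begin{equation}
\label{eq:gr}
\bigoplus_{q\in V_0\cap\widetilde L}\Hom_A\big(\cE_q,\CF(\alpha_q,L')\big)\ \oplus\bigoplus_{q\in V_1\cap\widetilde L}\Hom_A\big(\cE_q,\CF(\beta_q,L')\big).
\end{equation}

\emph{Triangles.} The first component of $\Phi_1$ counts triangles with a side on $L$ from $q\in V_0$ to $z$. By \eqref{eq:level} it does not raise the level, and it preserves the level only when that side stays on $\alpha_q$. The corner at $q$ is sharp. So the triangle is then the sliver between $V_0$ and $\alpha_q$, cut off by the strand of $L'$ through some $q'\in V_0$.

There is one such sliver for each pair $(q,q')$. If $q'$ is below $q$ it lies to the left of $V_0$ and has weight $u^{j(q)-j(q')}$. If $q'$ is above $q$ it lies to the right and has weight $t^{j(q')-j(q)}$. In both cases the weight is a basis of $S_{j(q)-j(q')}$. So these triangles give an isomorphism
\begin{equation}
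\label{eq:nygaard}
\CF(\alpha_q,L')\cong M'_{j(q)}
\end{equation}
up to shift. They identify the first summand of \eqref{eq:gr} with the associated graded of the first term of \eqref{eq:homG}.

\medskip
\emph{Quadrilaterals.} The second component of $\Phi_1$ counts quadrilaterals. We draw $V^+,V^-$ as $V_0,V_1$, with the punctures just outside the strip between them. The boundary runs down $V_0$ to $e$, up $V_1$ to $q$, along $L$ to $z$, and back along $L'$.

The corner at $q$ is sharp, and begins a sliver that descends between $\alpha_q$ and $V_1$. The boundary cannot turn onto $L'$ inside this sliver, since it would then run into the $V_1$-side. So the sliver reaches the bottom of the band.

Let $B$ be the component of the preimage of $\{y\le-H\}$ that contains $e$. Its boundary consists of parts of the two vertical sides, and an alternating chain of horizontal chords and tips. The vertical sides, with the two corners where they meet chords, already turn by $2\pi$. A tip with its two corners turns by $0$ if $B$ lies below it, and by $2\pi$ if $B$ lies above it. So $B$ lies below every tip in the chain, and the chain runs monotonically leftward from $V_1$ to $V_0$. Any two tips in this strip have overlapping $x$-ranges, so the tip of $q$ is the only one in the chain.

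Remove $B$ and the sliver, which cover no punctures. What remains is a disk whose side on $L$ starts at the foot of $\beta_q$. By \eqref{eq:level} we have $\nu(z)\ge|q|-1$, with equality only if this side stays on $\beta_q$. So the second component does not raise the level. Its level-preserving part counts the disks bounded by $V_0$, the bottom of the band, $\beta_q$, and a route of $L'$. Every such disk occurs once, since $B$ and the sliver can be glued back on.

Sliding $\beta_q$ to $V^-$ crosses no puncture, and no double point or vertical tangent of $L'$. So these disks correspond to the polygons that define $F'$, with the same weights. The signs agree up to a factor that depends only on $q$ and on the degree. On the second summand of \eqref{eq:gr} we therefore get $\bigoplus_q\Hom_A(\cE_q,F')$ up to these signs, which is a quasi-isomorphism by \S\ref{three:vertical}.

Thus $\Phi_1$ respects the two finite filtrations and is a quasi-isomorphism on associated graded complexes.
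\end{proof}

Formula \eqref{eq:nygaard} says that the $j$th step of the Nygaard filtration is Floer cohomology with a line that passes to the left of the punctures below height $j$, and to the right of those above.

\subsection{Generation}
\label{three:gen}
\begin{prop*}
The gauges of multisections generate $\cG$ as a thick subcategory.
\end{prop*}

\begin{proof}
Call a gauge \emph{free} if $M$ is a graded free module in degree zero. Then $F$ is an invertible matrix $g$. By Whitehead's lemma $g\oplus g^{-1}$ is a product of elementary matrices. So by \S\ref{three:multi} every free gauge is a summand of the gauge of a multisection.

Suppose $M$ is projective and in degree zero. Choose $Q$ with $M\oplus Q$ free of rank $r$. Then
\[
\varphi^*Q_\infty\oplus A^r\cong\varphi^*Q_\infty\oplus M_{-\infty}\oplus Q_{-\infty}\cong\varphi^*(Q\oplus M)_\infty\oplus Q_{-\infty}\cong A^r\oplus Q_{-\infty}.
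\]
So $Q\oplus S^r$ carries a gauge structure, and $M$ is a summand of a free gauge.

Now let $M$ lie in degrees $[-n,0]$ with $n>0$. Choose a graded free module $G$ of finite rank and a map $G\to M$ that is onto $H^0$. The modules $P=\varphi^*G_\infty$ and $P'=G_{-\infty}$ are free of the same rank. They have surjections $h,h'$ onto $H^0(M_{-\infty})$, the first by way of $F$. Each of $h,h'$ factors through the other. So elementary automorphisms of $P\oplus P'$ carry $(h,0)$ to $(h,h')$ and then to $(0,h')$.

This gives a gauge structure on $G\oplus G$ for which the map $G\oplus G\to M$, zero on the second summand, commutes with $F$ on $H^0$. Since the source is free, it commutes with $F$ up to homotopy and defines a morphism in $\cG$. Its cone is equivalent to a gauge in degrees $[-n,-1]$, and we conclude by induction.
\end{proof}

\subsection{Generation over a perfect field}
\label{three:genk}
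\begin{prop*}
If $A=W(k)$ and $\xi=p$, the gauges of unmarked multisections generate $\cG$ as a thick subcategory.
\end{prop*}

\begin{proof}
Let $\cT$ be the thick subcategory that they generate. It is stable under twists. The ring $S$ is regular, and the functors $M\mapsto M_{\pm\infty}$ are exact. So $\cG$ has a bounded $t$-structure, whose heart consists of finitely generated graded modules with an isomorphism $F$. We show that the heart lies in $\cT$.

A connected double section through heights $-1$ and $1$ gives a free gauge on generators $v_{-1},v_1$ of those weights, which $F$ exchanges. The elements $uv_{-1}$ and $tv_1$ span a subgauge, namely the gauge of $L_{(0)}$ with a local system of rank two. The quotient is $k[t]v_{-1}\oplus k[u]v_1$, which is the ideal $(t,u)$ of $\cO/p$. Hence $S/(u,t)$ lies in $\cT$, and so does every gauge of finite length.

Let $M$ be killed by $p$. Choose bases of $M_\infty$ and $M_{-\infty}$ that correspond under $F$. For $n\gg0$, the map $M\to M[u^{-1}]\oplus M[t^{-1}]$ lands in a sum of copies of the gauge
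\[
J_n=u^{-n}k[u]\oplus t^{-n}k[t],
\]
with kernel and cokernel of finite length. The case $M=\cO/p$ shows that $J_n\in\cT$. So every $M$ killed by $p$ lies in $\cT$, and therefore every torsion gauge does.

Modulo torsion, an object of the heart is determined by its isocrystal $M_0[1/p]$. On a generator of weight $j$ the Frobenius of this isocrystal is $p^jF$. By the slope decomposition, it remains to realize each isoclinic isocrystal $(N,\phi)$ as a summand. It has a lattice $\Lambda$ with $\phi^r\Lambda=p^a\Lambda$ for some $r>0$ and $a$. Take a connected multisection of degree $r$ whose weights add up to $a$, with the local system $(\Lambda,p^{-a}\phi^r)$. Its isocrystal is induced from $(N,\phi^r)$. It is therefore $N\otimes\bQ_p[\bZ/r]$, which contains $N$ as a summand.
\end{proof}

\subsection{The equivalence}
\label{three:equivalence}
\begin{theorem*}
In both the loud and the quiet theory, $\Phi$ induces an equivalence $\Fuk(Y,D;\underline A)\simeq\cG$.
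\end{theorem*}

\begin{proof}
After one generic isotopy of $(Y,D)$, all the $\Gamma_n$ are in general position with the vertical line through $D$. Then \eqref{eq:Phi} defines a strictly unital functor $\cD\to\cG$. The gauges of arbitrarily late branes generate $\cG$, by \S\ref{three:gen} or \S\ref{three:genk}. So by \S\ref{three:main} a cocycle is a quasi-isomorphism exactly when $\Phi$ inverts it. In particular $\Phi$ descends to the Fukaya category.

Given $L=L^0$, choose isotopic branes $L^1,L^2,\ldots$ on later and later curves. Their gauges are isomorphic, and \S\ref{three:main} lifts the isomorphisms to quasi-isomorphisms $L^{i+1}\to L^i$. It also gives
\[
\varinjlim_i\cD(L^i,-)\simeq\cG(\Phi L,\Phi-).
\]
This module inverts quasi-isomorphisms, and the map to it from $\cD(L,-)$ becomes an equivalence after localization. So it computes morphisms out of $L$ in the localized category. Hence $\Phi$ is fully faithful. Its image is thick and contains generators.
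\end{proof}

\section{Specializing the coefficients}
\label{four}

\subsection{Perfectoid rings}
\label{four:perfectoid}
Let $R=A/I$ be as in \S\ref{intro:syn}. The Breuil--Kisin module $A\{1\}$ is free, since its reduction $I/I^2$ is free. Frobenius multiplies a basis vector by $1/d$ for some generator $d$ of $I$. We take $\xi=\varphi^{-1}(d)$. For $R=k$ we may take $\xi=p$.

We use the following description from \cite[\S5.5, \S6.1]{Bh}; see also \cite[\S3.2]{MM}. The stack \eqref{eq:RN}, completed along $(p,\xi)$, is the Rees stack of the Nygaard filtration $\xi^\bullet A$. It contains two open copies of $\operatorname{Spf}A$, and restriction to them is $M\mapsto M_{-\infty}$ and $M\mapsto\varphi^*M_\infty$. The stack $R^{\Syn}$ is the coequalizer of the two inclusions. The Breuil--Kisin twist is the tensor product of $A\{1\}$ with the shift of weights, so with our $\xi$ it is the twist of \S\ref{three:gauges}.

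\begin{proof}[Proof of Theorem \ref{intro:thmA}]
Each weight space of $S$ is a copy of $A$, and so is already $(p,\xi)$-complete. Hence graded perfect $S$-modules embed fully faithfully in the perfect complexes on \eqref{eq:RN}. The embedding is essentially surjective by the usual induction on amplitude: homogeneous generators of the top cohomology lift from the reduction modulo $(p,\xi)$, idempotent matrices lift, and a map of complete complexes is an equivalence if its reduction is. Taking equalizers gives $\Perf(R^{\Syn})\simeq\cG$. Now apply \S\ref{three:multi}, \S\ref{three:main} and \S\ref{three:equivalence}.
\end{proof}

\subsection{Example --- Fontaine's period}
\label{four:period}
The circles $L_{(0)}$ and $L_{(-1)}$ are disjoint. Pushing the first by a large sine wave makes the pair loud, with two crossings and two bigons.
\begin{center}
\begin{tikzpicture}[scale=.85]
\draw[dashed] (0,-1.9)--(0,1.9); \draw[dashed] (4,-1.9)--(4,1.9);
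\foreach \h in {-1.5,-.5,.5,1.5}{\fill (0,\h) circle(.06); \fill (4,\h) circle(.06);}
\draw[blue,thick,domain=-1.2:5.2,samples=90,smooth] plot (\x,{1.6*sin(90*\x)});
\draw[red,thick] (-1.2,-1)--(5.2,-1);
\node[right] at (5.2,-1) {$L_{(-1)}$}; \node[right] at (5.2,1.5) {$\psi_gL_{(0)}$};
\node[right] at (0,-.5) {$\xi$};
\node[above left] at (-.4,-1) {$a$}; \node[above left] at (3.7,-1) {\small$\varphi(a)$};
\end{tikzpicture}
\end{center}
One bigon covers a puncture. The other starts at the $\tau$-translate of the input. So
\[
\mu_1(a)=\pm(\varphi(a)-\xi a),
\]
which is the syntomic complex $\bZ_p(1)(R)$.

Let $R$ be the ring of integers of $\mathbf C_p$, and let $\epsilon$ be a compatible system of primitive $p$-power roots of unity. We may take $\xi=([\epsilon]-1)/([\epsilon^{1/p}]-1)$. Then $a=[\epsilon^{1/p}]-1$ is a nonzero cocycle of degree zero. Thus Fontaine's analogue of $2\pi i$ is a Floer class between two circles that can be made disjoint. This shows that loudness cannot be dropped from Theorem \ref{intro:thmA} in mixed characteristic. Over a perfect field $\varphi-p$ is invertible, in agreement with the quiet theory.

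\subsection{Braids}
\label{four:braids}
\begin{prop*}
Let $\psi$ be a compactly supported diffeomorphism of $Y$, with a lift to $\bR^2$ that permutes the punctures and preserves their weights. There is an autoequivalence $\psi_*$ of $\Perf(R^{\Syn})$ such that $\psi_*\Phi L\cong\Phi(\psi L)$ for every brane $L$.
\end{prop*}

\begin{proof}
Transport gradings by $\psi$ so that they are unchanged near the lower end of $Y$. The lift changes $x$ by a bounded amount, so it preserves (T1), (T2) and loudness. It also preserves polygons, signs and weights. Hence it identifies the categories built from the sequences $(\Gamma_n)$ and $(\psi\Gamma_n)$. Apply \S\ref{three:equivalence} to both.
\end{proof}

For every $R$ this applies to the half twists about the vertical segments between consecutive points of $D$. When $\xi=p$ it applies to every compactly supported diffeomorphism that preserves $D$. These functors need not fix the unit. One of the half twists carries $L_{(0)}$ to a curve that meets $V_0$ at heights $1,0,-1$. Its complex has $dv_0=\pm tv_1\pm uv_{-1}$. This is a resolution of the ideal $(u,t)$, and it has the shape of the knot Floer complex of a trefoil.

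\subsection{Shearing}
\label{four:shear}
From now on $A=W=W(k)$ and $\xi=p$. Let $S^{\sh}$ be $S$ regarded as a dg algebra with zero differential, with $u$ in cohomological degree $-2$ and $t$ in degree $2$. There are two maps
\begin{equation}
\label{eq:two-maps}
\can,\varphi:S^{\sh}\rightrightarrows W[t^{\pm1}],\qquad
\can(u,t)=(pt^{-1},t),\quad\varphi(u,t)=(t^{-1},pt).
\end{equation}
The first is $W$-linear and the second is Frobenius-semilinear. Let $\cG^{\sh}$ be the equalizer of the two induced functors on perfect dg modules. Moving weight $j$ and degree $n$ to degree $n-2j$ defines a functor $\sh:\cG\to\cG^{\sh}$. From \eqref{eq:homG},
\begin{equation}
\label{eq:homsh}
\cG^{\sh}(\sh M,\sh M')=\bigoplus_{j\in\bZ}\cG(M,M'\{j\})[2j].
\end{equation}

\begin{prop*}
The image of $\sh$ generates $\cG^{\sh}$ as a thick subcategory.
\end{prop*}

\begin{proof}
Let $(M,F)\in\cG^{\sh}$. If $H^*M$ is free then $M$ is free, and $F$ is determined up to homotopy by its effect on cohomology. Separating even and odd generators gives $M\cong\sh M'\oplus\sh M''[1]$ for two free gauges $M',M''$.

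In general $H^*M$ is finitely generated. Choose a finite free module $G$ and a map $G\to M$ that is onto on cohomology. Apply the construction of \S\ref{three:gen} to the even and odd parts. It makes $G\oplus G\to M$ a morphism in $\cG^{\sh}$. The cohomology of the fiber is a syzygy of $H^*M$. The graded ring $S$ is local and regular of dimension two, so after two such steps the cohomology is free.
\end{proof}

So $\cG^{\sh}$ is the idempotent-complete stable hull of \eqref{eq:orbit}.

\subsection{Formality of the cyclotomic Frobenius}
\label{four:formal}
\begin{theorem*}
There is an equivalence $\Cyc(k)\simeq\cG^{\sh}$ that carries $\THH(k)$ to $\sh\,\cO$.
\end{theorem*}

\begin{proof}
Write $\TC^-=\THH(k)^{hS^1}$ and $\TP=\THH(k)^{tS^1}$. A cyclotomic $\THH(k)$-module $X$ is dualizable if and only if the underlying $S^1$-equivariant module is dualizable and the linearized Frobenius
\[
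X\otimes_{\THH(k)}\THH(k)^{tC_p}\to X^{tC_p}
\]
is an equivalence \cite{KMS}. Every dualizable equivariant module lies in the thick subcategory generated by the unit \cite[Thm.~3.2]{AMN}, and that subcategory is $\Perf(\TC^-)$. Also $(\THH(k)^{tC_p})^{hS^1}=\TP$ \cite[Lem.~II.4.2]{NS}. Hence $\Cyc(k)$ is the equalizer of the functors $\Perf(\TC^-)\rightrightarrows\Perf(\TP)$ induced by the canonical map and by Frobenius. It suffices to identify the diagram
\begin{equation}
\label{eq:TC-diagram}
\can,\varphi:\TC^-\rightrightarrows\TP
\end{equation}
with \eqref{eq:two-maps}, as a diagram of associative ring spectra.

\medskip
\emph{Homotopy groups.} We use the following from \cite[\S IV.4]{NS} and \cite[\S6]{BMS}. There is a map of cyclotomic $E_\infty$-rings $\bZ_p^{\mathrm{triv}}\to\THH(k)$. One has $\pi_*\TC^-=W[u,t]/(ut-p)$, where $t$ comes from the generator of $H^2(BS^1;\bZ_p)$. The map $\can$ is the localization at $t$, and $\varphi$ is the Witt vector Frobenius on $\pi_0$.

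On $\bZ_p^{\mathrm{triv}}$, the map $\varphi$ is $\can$ composed with pullback along $BS^1\to B(S^1/C_p)$. So $\varphi(t)=pt$, and then $\varphi(u)=t^{-1}$. Thus \eqref{eq:TC-diagram} and \eqref{eq:two-maps} agree on homotopy groups.

The $p$-completed cotangent complex of $W$ over $\bZ_p$ vanishes. So maps of $E_\infty$-$\bZ_p$-algebras from $W$ to these $p$-complete rings are classified by their effect on $\pi_0$. Therefore $\TC^-$ and $\TP$ are $W$-algebras, $\can$ is linear, and $\varphi$ is semilinear. We now regard them as dg algebras over $W$ \cite[\S7.1.4]{Lu}.

\medskip
\emph{The algebra $\TC^-$.} Its cohomology $S^{\sh}$ is free over $W$, so it has a minimal $A_\infty$-model. By Kadeishvili's argument (see \cite[Thm.~4.7]{ST}) it is formal provided that $\mathrm{HH}^n(S^{\sh}/W)$ vanishes in internal degree $2-n$ for all $n\ge3$.

Since $S$ is a flat hypersurface over $W$, Tate's resolution \cite{Ta} computes this Hochschild cohomology by the complex
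\[
S[\sigma]\otimes\Lambda(\partial_u,\partial_t),\qquad d\partial_u=t\sigma,\quad d\partial_t=u\sigma .
\]
Here $\partial_u,\partial_t$ have Hochschild degree $1$, and $\sigma$ has Hochschild degree $2$. The internal degree of $\sigma$ is zero, because that is the degree of $ut-p$. The sequence $(u,t)$ is regular in $S$. So the cohomology in Hochschild degrees $\ge2$ is $\bigoplus_{m\ge1}k\,\sigma^m$, which is entirely in internal degree zero. Hence $\TC^-\simeq S^{\sh}$.

\medskip
\emph{The two maps.} By the universal property of localization \cite[\S7.2.3]{Lu}, this equivalence identifies $\can$ with $S^{\sh}\to W[t^{\pm1}]$. The map $\varphi$ inverts $u$, so it factors through $S^{\sh}[u^{-1}]=W[u^{\pm1}]$. This is a localization of the free associative $W$-algebra on $u$. A semilinear map out of it is therefore determined up to homotopy by the image of $u$, which is $t^{-1}$. Two parallel arrows impose no further coherence, so the diagrams are equivalent.
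\end{proof}

No $\bZ$-linear category can play this role over the integers of $\mathbf C_p$. There the endomorphism spectrum of the unit is $p$-complete connective $K$-theory, which is not a $\bZ$-module.

\subsection{Branes on the torus}
\label{four:torus}
A brane on $T$ is a connected immersed curve in $T-D$ whose lifts to $\bR^2$ are embedded lines, with a local system of finite free $\underline W$-modules and an $\eta$-grading. An $\eta$-grading is a phase $\theta$ on the lifts such that $\theta-2y$ descends to the curve. We define polygon maps, admissibility and $\Fuk_\eta(T,D;\underline W)$ as in the quiet theory of \S\ref{two}, with $\bZ^2$ in place of $\langle\tau\rangle$. Vertical translations act trivially on $W$.

Admissible sequences exist as before. After a large push of one curve both up and down, a lift of it can miss a lift of another only if the two are far apart on $V_0$. In that case there are punctures between them.

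\begin{proof}[Proof of Theorem \ref{intro:thmB}]
A periodic embedded line has no net turning. So an $\eta$-graded curve has vertical winding number zero, and it lifts to a brane on $Y$. Choose a lift $\widehat L$ of each $L$. The other lifts $\widehat L_j$ are obtained by translating by $(0,-j)$ and subtracting $2j$ from $\theta$. Thus
\[
\CF_T(L,L')=\bigoplus_{j\in\bZ}\CF_Y(\widehat L,\widehat L'_j),\qquad\Phi\widehat L'_j=(\Phi\widehat L')\{j\}[2j].
\]
Polygons in $T$ lift to $Y$. Only finitely many $j$ occur in each polygon sum, because adjacent sides meet. The functor \eqref{eq:Phi} commutes with vertical translation, and even shifts change no signs. So it induces an $A_\infty$-functor $L\mapsto\sh\,\Phi\widehat L$ on admissible sequences in $T$.

By \eqref{eq:homsh} and \S\ref{three:main}, applied to each pair $(\widehat L,\widehat L'_j)$, this functor is a quasi-isomorphism on Floer complexes. Its image generates $\cG^{\sh}$ by \S\ref{three:genk} and \S\ref{four:shear}. The argument of \S\ref{three:equivalence} now gives $\Fuk_\eta(T,D;\underline W)\simeq\cG^{\sh}$, and \S\ref{four:formal} identifies this with $\Cyc(k)$. The horizontal circle goes to $\sh\,\cO$, and hence to $\THH(k)$.
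\end{proof}

\end{document}
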